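# Exact Critical Exponents and Logarithmic Corrections of Dissipating Waves in the Sandpile Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic statistics of waves of topplings that lose particles at the boundary of the planar Abelian sandpile. On an $L\times L$ square, the mean number of such waves of area at most $s$, per added particle, is asymptotic to a constant times $s^{1/2}/(L\ln s)$. For those that are also last in their avalanche it is of order $s^{1/8}/(L\ln s)$. The critical exponents are therefore $1/2$ and $7/8$, and not the values $5/8$ and $1$ predicted from inversion symmetry. A particle added at distance $d$ from the boundary produces asymptotically $\pi/(3\ln d)$ dissipating waves on average. The loss in one such wave is asymptotically exponential with mean $(3/\pi)\ln d$. The proofs use no scaling assumptions.

---

Self-organized criticality is the tendency of a slowly driven open system to settle, with no parameter tuned, into a state where relaxation occurs on all scales. This state rests on a balance between the drive and the losses through the boundary, so the events that carry the losses have a special place in the theory. The sandpile of Bak, Tang and Wiesenfeld [1] is the standard model in which they can be studied exactly.

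In this model each site of $\Lambda=\{1,\dots,L\}^2$ holds between one and four particles. A particle is added at a site $w$, and any site with more than four topples, passing one particle to each neighbor. Particles are lost when they reach $\partial\Lambda$, the set of $4L$ *sink sites* adjacent to $\Lambda$. Each $f\in\partial\Lambda$ has one neighbor $f^+$ in $\Lambda$. We work in the stationary state, whose configurations correspond to spanning trees [2].

Ivashkevich, Ktitarev and Priezzhev [3] split avalanches into waves and represented these by two-component spanning trees. This led to the size exponents $1$ for all waves, $11/8$ for last waves [3,4] and $3/2$ for avalanches started at the boundary [5]. Simulations then singled out dissipating events as a class with simple scaling [6]. Hu, Ivashkevich, Lin and Priezzhev [7] argued that the inversion $s\to1/s$ turns last waves into dissipating ones. For dissipating waves and dissipating last waves they obtained the distributions

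$$
\Big(\frac{s}{L^2}\Big)^{3/8}\frac{ds}{s}\qquad\text{and}\qquad L^{-3/4}\,\frac{ds}{s},\tag{1}
$$

with exponents $5/8$ and $1$, in agreement with their simulations. We know of no later proof or revision of these values.

The wave representation has since been made rigorous [8]. Recently Bou-Rabee [9] proved that planar avalanches are finite, with a radius tail bounded by some negative power of the logarithm. He joins the two trees of a wave by an edge and bounds the mean reciprocal of the number of admissible edges. In this Letter we find the exact asymptotics of a reciprocal count of this kind, and use it to replace both laws in (1).

A *wave* is obtained by toppling $w$ once and then relaxing all other sites. This is repeated while $w$ is unstable. We identify a wave with the set $A$ of sites that topple in it, each of which topples once. It has area $|A|$ and loses $b(A)=\#\{f:f^+\in A\}$ particles. It is last exactly when some neighbor of $w$ lies outside $A$.

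Let $\nu_w[F]$ be the mean of the sum of $F(A)$ over the waves of an avalanche started at $w$. For uniform driving put

$$
D(s)=L^{-2}\sum_w\nu_w[\,b>0,\ |A|\le s\,],
$$

and define $D_{\rm last}(s)$ in the same way, counting last waves only. Write

$$
d=\operatorname{dist}(w,\partial\Lambda),\qquad m=\frac3\pi\ln d .
$$

We prove three results. First, as $d\to\infty$, uniformly in $L$, $w$ and the integer $l\ge0$,

$$
\nu_w[b>l]=\frac1m\big(e^{-l/m}+o(1)\big).\tag{2}
$$

Second, as $s\to\infty$ with $s/L^2\to0$,

$$
D(s)\sim\frac{8\pi}{3}\,\mathbb E\big[\mathcal A^{-1/2}\big]\,\frac{s^{1/2}}{L\ln s}.\tag{3}
$$

Here $\mathcal A$ is the area of the tree containing a point at unit height in the scaling limit of the half-plane spanning forest. It is constructed below, and $0<\mathbb E[\mathcal A^{-1/2}]<\infty$. Third, for all large $d$ and all $s_0\le s\le L^2$,

$$
\nu_w[\,b>0,\ \text{last}\,]\asymp\frac{d^{-3/4}}{\ln d},\qquad D_{\rm last}(s)\asymp\frac{s^{1/8}}{L\ln s}.\tag{4}
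$$

The symbol $\asymp$ means equality up to positive constant factors, and $c,C$ denote positive constants that may change from line to line.

The proof of (2) rests on moving the root of a tree along the boundary. The way this produces an exponential law follows the proof of Yaglom's theorem for critical branching processes by Lyons, Pemantle and Peres [10]. The constant $3/\pi$ comes from Fomin's identity [11], used as in the theory of boundary connection probabilities [12]. We then add the area to obtain (3) and (4).

Let $\mathbb P$ be the uniform law on spanning forests in which each tree has exactly one sink site as its root. The *branch* of a site is its path to the root. By Wilson's algorithm [13], branches may be generated in any order, each by erasing the loops of a random walk stopped on the roots and the earlier branches. Let $T\subset\Lambda$ be the tree of $w$, let $x$ be its root, and let $\gamma$ be the branch of $w$. Call $f$ a *contact* if $f^+\in T$, and let $N=b(T)$ be the number of contacts.

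The wave representation [3,8] concerns pairs formed by a spanning tree of $A\ni w$ and a forest on $\Lambda\setminus A$ rooted in $\partial\Lambda$. It states that the mean number of waves equal to $A$ is the number of these pairs divided by the total number of rooted forests. Adding an edge $ff^+$ with $f^+\in A$ shows that this mean equals $\mathbb P(T=A,\,x=f)$. Hence

$$
\nu_w[F;\,b>0]=\mathbb E[F(T)/N],\tag{5}
$$

and, given $T$, the root is uniform among the $N$ contacts.

Order $\partial\Lambda$ counterclockwise from a corner. Let $N_-$ and $N_+$ count the contacts before and after $x$. Given $T$, the variable $N_-$ is uniform on $\{0,\dots,N-1\}$. For every function $F$ of the set $T$ this gives the exact identities

$$
\nu_w[F;\,b>l]=\mathbb E[F;\,N_-=l],\qquad \mathbb E[FN_+;\,N_-=l]=\mathbb E[F;\,N_->l].\tag{6}
$$

If $N_+$ could be replaced by $m$ in the second identity, $N_-$ would be geometric and (2) would follow. We shall justify this replacement.

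We use standard estimates for a random walk absorbed on $\partial\Lambda$ [14]. Let $B(z,r)$ be an open disc, let $\xi\in\partial\Lambda$, and let $\rho\ge1$. Comparison with a half-plane gives

$$
P_z(\text{enter }B(\xi,\rho))\le\frac{C\rho\,\delta_\xi(z)}{|z-\xi|^2},\qquad
P_z(\text{travel distance }R)\le\frac{C\operatorname{dist}(z,\partial\Lambda)}{R}.\tag{7}
$$

In the first bound $|z-\xi|\ge2\rho$, and $\delta_\xi(z)\le|z-\xi|$ is the distance from $z$ to the line carrying the side of $\xi$.

A walk that enters $B(\xi,\rho)$ is absorbed in $B(\xi,2\rho)$ with probability at least $c$. Also, the probability of going from $f^+$ to $f'$ is symmetric in $f,f'$. Therefore, for $R\ge4\rho$,

$$
\sum_\xi P_z(\text{enter }B(\xi,\rho))\le C\rho,\qquad
\sum_{f:\,|f-\xi|\ge R}P_{f^+}(\text{enter }B(\xi,\rho))\le \frac{C\rho}{R}.\tag{8}
$$

In the upper half-plane, a walk from $0^+$ ends at the real site $k$ with probability $(1+o(1))/(\pi k^2)$. Finally, if $u\ge0$ is harmonic in the upper half of $B(0,R)$ and vanishes on its diameter, the boundary Harnack estimate gives

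$$
u(z)=u(0^+)\,\operatorname{Im}z\,\big[1+O(|z|/R)\big],\qquad |z|\le R/2.\tag{9}
$$

We first compute the density of contacts near the root. Condition on $x$, and let $n$ be its distance to the nearest of $w$ and the four corners. Choose complex coordinates with $x=0$ and $\Lambda$ above the real axis, so that the sink sites $1,2,\dots$ follow $x$. Let $\gamma_\rho$ be the part of $\gamma$ from $0$ to its first site $v$ outside $B(0,\rho)$. We claim that, uniformly in $\gamma_\rho$,

$$
\mathbb P(y^+\in T\mid x,\gamma_\rho)\ge\frac{3-o(1)}{\pi|y|}\qquad\text{as }\frac{|y|}{\rho}\to\infty,\quad \frac n{|y|}\to\infty.\tag{10}
$$

We also claim asymptotic equality for $\rho=1$, where $\gamma_\rho$ is just the edge $00^+$.

By symmetry take $y>0$, and put $\eta=\gamma_\rho\setminus\{v\}$. Let $\mathbb P'$ be the uniform law on forests with root set $\partial\Lambda\cup\eta\cup\{w\}$. Write $z\to f$ if the branch of $z$ ends at $f$, and set $g(z,f)=\mathbb P'(z\to f)$ and $h(z)=g(z,w)$. Given $\gamma_\rho$, the remaining edges have the law $\mathbb P'(\,\cdot\mid v\to w)$. The event $y^+\to w$ implies $y^+\in T$, and is equivalent to it when $\rho=1$. Fomin's identity [11] reads

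$$
\mathbb P'(z\to f,\,z'\to f')-\mathbb P'(z\to f',\,z'\to f)=g(z,f)g(z',f')-g(z,f')g(z',f).
$$

Let $I$ and $J$ be the sets of real sites in $[4\rho,y)$ and $[y,n/2]$. Start from

$$
\mathbb P'(v\to w,\,y^+\to w)=h(v)-\sum_{f\ne w}\mathbb P'(v\to w,\,y^+\to f).
$$

For $f\in J$, apply Fomin's identity directly. For $f\in I$, first move the root of the tree of $y^+$ from $f$ to $y$. This turns the term into $\mathbb P'(v\to w,\,f^+\to y)$, to which we apply the identity. Since $g(f^+,y)=g(y^+,f)$, we obtain

$$
\mathbb P'(y^+\to w\mid v\to w)=\Big[1-\sum_{f\in I\cup J}g(y^+,f)\Big]+\frac{h(y^+)}{h(v)}\sum_{f\in J}g(v,f)+\frac{g(v,y)}{h(v)}\sum_{f\in I}h(f^+)-\frac{\Theta}{h(v)},\tag{11}
$$

where

$$
\Theta=\sum_{f\notin I\cup J\cup\{w\}}\mathbb P'(v\to w,\,y^+\to f)+\sum_{f\in J}\mathbb P'(v\to f,\,y^+\to w)+\sum_{f\in I}\mathbb P'(v\to y,\,f^+\to w).
$$

To evaluate (11), consider four events for a walk absorbed on $\partial\Lambda\cup\{w\}$: it ends at $w$, it ends in $J$, it ends at $y$, or it leaves $B(0,n/2)$. Let $u(z)$ be the probability of one of them, and $u_\eta(z)$ its probability when $\eta$ also absorbs. Then (9) applies with $R=n,\ y,\ y,\ n/2$, respectively. The difference $u-u_\eta$ is at most the probability of entering $B(0,\rho)$ times the maximum of $u$ there. By (7) and (9),

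$$
u_\eta(z)=u(0^+)\,\operatorname{Im}z\,\Big[1+O\Big(\frac{|z|}{R}+\frac{\rho^2}{|z|^2}\Big)\Big],\qquad 2\rho\le|z|\le R/2.\tag{12}
$$

Stopping the walk from $v$ when it leaves $B(0,\sqrt{\rho y})$ now gives $u_\eta(v)\sim\sigma u(0^+)$, with the same $\sigma>0$ in all four cases. The four values of $u(0^+)$ are some $\alpha>0$ and

$$
\frac{1+o(1)}{\pi y},\qquad\frac{1+o(1)}{\pi y^2},\qquad O(1/n).
$$

Indeed, by (7) the second and third differ from their half-plane values by $O(1/n)$ and $O(1/n^2)$.

Thus $h(v)\sim\sigma\alpha$, while (12) gives $h(y^+)\sim\alpha$ and $\sum_I h(f^+)\sim\alpha y$. The second and third terms of (11) are each asymptotic to $1/(\pi y)$. The first term is, up to $O(\rho/y^2+1/n)$, the half-plane probability that a walk from $y^+$ ends to the left of $4\rho$. It too is asymptotic to $1/(\pi y)$.

Planarity makes $\Theta$ negligible. In its first sum, the walk from $y^+$ avoids a path from $0$ to $w$, so it must enter $B(0,5\rho)$ or leave $B(0,n/2)$. That sum is at most $Ch(v)(\rho/y^2+1/n)$.

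In the other two sums the branch of $v$ must leave $B(0,n/2)$, since otherwise it would cut off the other branch from $w$. The walk from $v$ leaves this disc with probability $O(\sigma/n)$, and afterwards ends at $y$ with probability $O(1/n)$. Generating the other branch first, we bound the two sums by $C\alpha\sigma/n$ and $C\alpha y\sigma/n^2$. Hence $\Theta/h(v)=o(1/y)$, and (10) follows.

Next we show that these contact probabilities rarely add up to less than their typical total. For $16r\le n$ let

$$
K_r=\sum_{0<y<r}P_{y^+}\big(\text{hit }\gamma\text{ before leaving }\Lambda\cap B(0,r)\big).
$$

We claim that, for large $r$ and every $\varepsilon>0$,

$$
K_r\ge c\ln r,\qquad \mathbb P\big(K_r<(3/\pi-\varepsilon)\ln r\mid x\big)\le C_\varepsilon r^{-c_\varepsilon}.\tag{13}
$$

For $y\le r/4$, the walk reaches the negative axis inside $B(0,4y)$ with probability at least $c/y$, and it must cross $\gamma$ on the way. This proves the first bound.

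For the second, fix large constants $H,a,M$. For each $\rho=M^j$ with $M^2\rho\le r$, set

$$
X_j=\sum_{a\rho\le y\le M\rho/a}\min\Big\{\frac Hy,\ P_{y^+}\big(\text{hit }\gamma_{M\rho}\text{ before leaving }\Lambda\cap B(0,M\rho)\big)\Big\}.
$$

Then $X_j$ is determined by $\gamma_{M\rho}$, it lies in $[0,H(1+\ln M)]$, and $\sum_jX_j\le K_r$. Each summand has three cutoffs: the cap $H/y$, the truncation of $\gamma$, and the stopping of the walk. Without them its mean given $\gamma_\rho$ would be the left side of (10).

To control the cutoffs, note that $\gamma$ continues from $v$ as the loop erasure of a walk conditioned to end at $w$. Suppose this walk is at $z$, with $C\rho\le|z|\le n/C$, and let $1\le q\le|z-y|/2$. By (7), (9) and (12), it enters $B(y,q)$ with probability at most

$$
\frac{Cq\operatorname{Im}z}{|z-y|^2}\cdot\frac{C\alpha q}{c\,\alpha\operatorname{Im}z}\le\frac{Cq^2}{|z-y|^2}.
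$$

A walk from $y^+$ hits a set at distance $q$ from $y$ with probability at most $C/q$. Taking $z$ to be the first exit point from $B(0,y/2)$, we see that the cap costs at most $C/(Hy)$ in mean. Taking the first exit point from $B(0,M\rho)$, we see that truncating $\gamma$ costs at most $C/(M\rho)$. Stopping the walk costs at most the same.

Choosing $H$, then $a$, then $M$ large therefore gives

$$
\mathbb E[X_j\mid x,\gamma_\rho]\ge(3/\pi-\varepsilon/2)\ln M .
$$

There are $\ln r/\ln M-O(1)$ values of $j$, so Azuma's inequality proves (13).

Now let $Z$ be a set of at most $2\ln^{12}d$ sites, each at distance at least $d/\ln^2d$ from $\partial\Lambda$. Reveal $\gamma$, the branches from $Z$, and the branches from $f^+$ for all $f$ preceding $x$. This determines $N_-$ and $T\cap Z$. Let $K$ be the conditional mean of $N_+$.

By Wilson's algorithm, $K\ge K_r$ if $n\ge16r$ and there is no obstruction. An *obstruction* is a revealed branch outside $T$ that meets the component of some $y^+$, $0<y<r$, in $(\Lambda\cap B(0,r))\setminus\gamma$.

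Given $\gamma$, a branch from $Z$ obstructs with probability at most $Cr\ln^2d/d$. A branch from $f^+$ can obstruct only after visiting the exterior of $B(0,n/2)$, because $\gamma$ separates left from right inside this disc. The sites with $|f|<n/4$ contribute at most $n\cdot(C/n)\cdot(Cr/n)$ by (7), and the others at most $Cr/n$ by (8).

Each value of the root has probability at most $C/d$, so $\mathbb E\min(1,r/n)\le C(r/d)\ln d$. Thus $K\ge K_r$ outside an event of probability $C(r/d)\ln^{14}d$. Taking $r=d^{1-\varepsilon/2}$ and $r=d^{1/10}$ in (13), we get

$$
\mathbb P\big(K<(1-\varepsilon)m\big)\le C_\varepsilon d^{-c_\varepsilon},\qquad \mathbb P(K<c\ln d)\le Cd^{-4/5}.\tag{14}
$$

We can now use the identities (6). Let $F\in[0,1]$ be a function of $T\cap Z$, and put $S_F(l)=\mathbb E[F;N_-\ge l]$. In (6) we may replace $N_+$ by $K$. Hence for any $\lambda>0$,

$$
\nu_w[F;b>l]=S_F(l)-S_F(l+1)\le\frac{S_F(l+1)}{\lambda}+\mathbb P(K<\lambda,\,N_-=l).\tag{15}
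$$

The choice $l=0$, $\lambda=c\ln d$ yields

$$
\nu_w[F;b>0]\le\frac{C\,\mathbb EF}{\ln d}+Cd^{-4/5}.\tag{16}
$$

Iterating (15) gives $S_F(l)\ge(\frac{\lambda}{1+\lambda})^l\,\mathbb EF-\mathbb P(K<\lambda)$. With $\lambda=(1-\varepsilon)m$ and $\varepsilon$ arbitrary, we find that uniformly in $l$, $Z$ and $F$,

$$
S_F(l)\ge e^{-l/m}\,\mathbb EF-o(1).\tag{17}
$$

A first moment bound turns (17) into an equality. Let $G_M$ be the event that $n\ge d/M$ and all contacts lie in $B(w,Md)$. By (7), $n<d/M$ has probability $O(1/M)$, and $\gamma$ leaves $B(w,\sqrt M d)$ with probability $O(M^{-1/2})$. If $\gamma$ stays in that disc, (8) bounds the mean number of contacts outside $B(w,Md)$ by $O(M^{-1/2})$. So $\mathbb P(G_M)\to1$ uniformly as $M\to\infty$.

On $G_M$ we have $n\le Md$. For large $a$, the case $\rho=1$ of (10) shows that the sites within $n/a$ of $x$ contribute at most $a+(3/\pi+\varepsilon)(1+\ln Md)$ to the mean of $N_-$. For any other contact $f$, the branch of $f^+$ travels a distance of order $d/(Ma)$ or more. By (7), these contacts contribute at most $CM^2a$. Hence

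$$
\mathbb E[N_-;G_M]\le(1+o(1))\,m\qquad\text{for each fixed }M.
$$

It follows that $N_-/m$ is tight and that every limit law has mean at most one. By (17), every limit law dominates the unit exponential law, and so it equals that law. Applying (17) to $1-F$ now gives $S_F(l)=e^{-l/m}\mathbb EF+o(1)$.

Since $\nu_w[F;b>l]$ decreases in $l$, it is at least $[S_F(l)-S_F(l+k)]/k$. Take $k=\lceil\delta m\rceil$ with $\delta$ small, and use (14) and (15) for the upper bound. We arrive at

$$
m\,\nu_w[F;\,b>l]=e^{-l/m}\,\mathbb EF+o(1),\tag{18}
$$

uniformly in $l$, $Z$ and $F$. The case $F=1$ is (2). Splitting at $b=\delta m$ and using (5), we also have, for any family $\mathcal U$ of sets,

$$
m\,\nu_w[A\in\mathcal U,\ b>0]\le\delta+o(1)+\mathbb P(T\in\mathcal U)/\delta.\tag{19}
$$

We turn to the area, for which we need two geometric estimates. The first says that $T$ is rarely small. Let $\mathcal E$ be the event that a neighbor of $w$ lies outside $T$, which by (5) corresponds to last waves. Then

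$$
\mathbb P\big(|T\cap B(w,d/2)|\le s\big)\le Ce^{-cd/\sqrt s},\qquad
\mathbb P\big(\mathcal E,\ |T\cap B(w,d/2)|\le s\big)\le Cd^{-3/4}e^{-cd/\sqrt s}.\tag{20}
$$

To see this, condition on $\gamma$ and use the cycle-popping form of Wilson's algorithm [13]. Pop all cycles inside a given disc, and call a site *captured* if its arrows then lead to $\gamma$ without passing through the exterior. Captured sites belong to $T$, and disjoint discs are independent. A site is captured with the probability that a walk from it hits $\gamma$ by the time it leaves the disc.

When $d/\sqrt s$ is large, the annulus $d/4<|z-w|<d/2$ contains $cd/\sqrt s$ disjoint discs of radius $C_0\sqrt s$ centered on $\gamma$. In each of them the mean captured fraction is at least $c$. For large $C_0$, each therefore captures more than $s$ sites with probability at least $c$. This proves the first bound.

On $\mathcal E$, some neighbor of $w$ is not captured in the further disc $B(w,d/8)$. Let $\gamma^0$ be the part of $\gamma$ from $w$ to its first exit from this disc. Let $\mathrm{Esc}(\gamma^0)$ be the probability that a walk from $w$ leaves the disc without returning to $\gamma^0$. Given $\gamma$, the probability that some neighbor is not captured is at most $4\,\mathrm{Esc}(\gamma^0)$.

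It is known that

$$
\mathbb E\,\mathrm{Esc}(\gamma^0)\asymp d^{-3/4}.\tag{21}
$$

Indeed, by [15] this mean is comparable to $d^{-2}$ times the mean length of loop-erased walk to radius $d/8$, and that length is of order $d^{5/4}$ [16]. Independence of the discs now gives the second bound in (20).

The second estimate says that $T$ is rarely much larger than $\gamma$. For every $\delta>0$ there is $M$ such that, whenever $\rho\ge d$ and $\gamma\subset B(w,\rho)$,

$$
\mathbb P\big(T\not\subset B(w,M\rho)\mid\gamma\big)\le\delta.\tag{22}
$$

This remains true if we also condition on a branch outside $T$.

We use Schramm's net argument [17]. Put $R=M\rho$ and fix a large $k_0$. For $k\ge k_0$, take a net of mesh $2^{-k}R$, with at most $C4^k$ points, in the part of $\Lambda$ where $\big||z-w|-R\big|\le4\cdot2^{-k/2}R$. Stop at the first level with mesh at most one, and include all sites there. Run Wilson's algorithm on these nets in turn.

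By (7), some walk of the first level hits $\gamma$ with probability at most $C4^{k_0}/M$. Until it has moved a distance $2^{-k/2}R$, a walk of level $k+1$ stays within $2^{-k}R$ of the forest already built. It therefore moves that far with probability at most $C\exp(-c2^{k/2})$. If none of these events occurs, the last annulus contains no site of $T$. The total failure probability is at most

$$
C4^{k_0}/M+C\sum_{k\ge k_0}4^k\exp(-c2^{k/2}),
$$

which proves (22).

Suppose now that $d\to\infty$ and that the other three sides are much farther from $w$ than the nearest one. Then $|T|/d^2$ converges in law, as we now check. By (7), the branches from finitely many points at fixed rescaled positions may be generated in a fixed smooth domain dilated by $d$, with arbitrarily small error. In such a domain they converge jointly in law [17,18]. Distinct roots do not merge in the limit because, given $\gamma$, a walk from one of the points ends within $\delta d$ of $x$ with probability $O(\delta)$.

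Hence the probability that all the points lie in $T$ converges, and so does every moment of $|T\cap B(w,Md)|/d^2$. By (7) and (22) we may let $M\to\infty$, obtaining a finite limit $\mathcal A$ for $|T|/d^2$. By (20), $\mathcal A>0$ and $\mathbb E[\mathcal A^{-1/2}]<\infty$.

To apply (16) and (18) to the area, we estimate it by sampling. Let

$$
Q=\{z\in\Lambda:\ |z-w|\le d\ln d,\ \operatorname{dist}(z,\partial\Lambda)\ge d/\ln^2d\}.
$$

Let $Z$ consist of the neighbors of $w$ and $\lceil\ln^{12}d\rceil$ independent uniform points of $Q$. Let $\hat s$ be $|Q|$ times the fraction of sampled points that lie in $T$. By Hoeffding's inequality,

$$
\big|\hat s-|T\cap Q|\big|\le d^2/\ln^3d
$$

except with probability $2e^{-c\ln^2d}$. By (7) and (22), $|T\setminus Q|/d^2\to0$ in probability.

Put $t=d/\sqrt s$. Apply (18) with $F=\mathbf 1\{\hat s\le s\}$, average over the sample, and use (19) to replace $\hat s$ by $|T|$. For all but countably many fixed $t>0$, and $w$ far from the other three sides, this gives

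$$
m\,\nu_w[\,b>0,\ |A|\le s\,]\to\mathbb P(\mathcal A\le t^{-2}).\tag{23}
$$

For $1\le t\le\ln s$ and large $s$, the sampling error is at most $s$. We may then apply (16) to $\mathbf 1\{\hat s\le2s\}$ and bound its mean by (20). For $t>\ln s$ we use (5) and (20) directly. Together these give

$$
\nu_w[\,b>0,\ |A|\le s\,]\le\frac{Ce^{-ct}}{\ln s}+Cd^{-4/5}\,\mathbf 1\{t\le\ln s\},\qquad t\ge1.\tag{24}
$$

Multiplying $F$ by $\mathbf 1_{\mathcal E}$ gives the same bound for last waves, with the first term multiplied by $d^{-3/4}$.

There are $4(L-2d+1)$ sites at each distance $d\le L/2$. By (2) and (24), the ranges $t<\delta$ and $t>1/\delta$ contribute to $D(s)$ at most $\sqrt s/(L\ln s)$ times a factor that vanishes with $\delta$. In the remaining range $m\sim(3/2\pi)\ln s$, and a vanishing fraction of the sites lie near a corner. Summing (23), we obtain

$$
D(s)\sim\frac4L\cdot\frac{2\pi}{3\ln s}\cdot\sqrt s\int_0^\infty\mathbb P(\mathcal A\le t^{-2})\,dt ,
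$$

which is (3).

It remains to treat dissipating waves that are also last. Equations (16) and (21) give $\nu_w[b>0,\text{last}]\le Cd^{-3/4}/\ln d$. Summing this over $d\le\sqrt s$, and the last-wave form of (24) over $d>\sqrt s$, gives the upper bounds in (4). The terms $d^{-4/5}$ add up to only $O((\sqrt s\ln s)^{1/5})$.

For the lower bounds we use a theorem of Beneš, Lawler and Viklund [19]. Consider loop-erased walk between two boundary points of a simply connected domain, and an edge at a large distance $d$ from the boundary. If both boundary arcs have harmonic measure bounded below as seen from the edge, the walk uses that edge with probability $\asymp d^{-3/4}$.

Let $\xi$ be a sink site nearest to $w$. Take $f$ and $f'$ on opposite sides of $\xi$, at distances between $d/4$ and $d/2$ from it. Suppose the branch of $f^+$ passes through a fixed edge $ww'$ and ends at $f'$. Deleting $ww'$ and adding $ff^+$ maps such forests bijectively to those in which $w,w'$ have the roots $f,f'$ in some order. Since $\sum_{f,f'}P_{f^+}(\text{end at }f')\ge c$, we conclude that $\mathbb P(\mathcal E)\ge c_1d^{-3/4}$.

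We show that on a fixed fraction of $\mathcal E$ neither $|T|$ nor $N$ is too large. Given $\gamma^0$, the rest of $\gamma$ is the loop erasure of a walk conditioned to avoid $\gamma^0$. Once this walk leaves $B(w,d/2)$, the conditioning event has probability at least $c$. From then on its law is at most $C$ times that of an unconditioned walk. In particular, $\gamma$ leaves $B(w,M_1d)$ with conditional probability at most $C/M_1$.

Put $\kappa(\gamma)=\sum_fP_{f^+}(\text{hit }\gamma)$, and suppose $\gamma\subset B(w,M_1d)$. By (8), the sites with $|f-\xi|\ge8M_1d$ contribute $O(1)$. For the others use

$$
P_{f^+}(\text{hit }\gamma)\le C\sum_k2^{-k}\,\mathbf 1\{\gamma\text{ meets }B(f,2^k)\}.
$$

After summation over $f$, each scale $2^k\le d/4$ contributes $O(1)$ in mean by (8), and the larger scales contribute $O(M_1)$ in total. Thus

$$
\mathbb E\big[\kappa(\gamma);\ \gamma\subset B(w,M_1d)\mid\gamma^0\big]\le C(\ln d+M_1).
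$$

A neighbor of $w$ lies outside $T$ with probability at most $4\,\mathrm{Esc}(\gamma^0)$, given $\gamma$. Given its branch as well, the mean of $N$ is at most $\kappa(\gamma)$, and (22) still applies. Choose $M_1$ and then $M$ large. By (21), (22) and Markov's inequality,

$$
\mathbb P\big(\mathcal E,\ |T|\le Md^2,\ N\le M\ln d\big)\ge\tfrac12c_1d^{-3/4}.
$$

By (5), $\nu_w[b>0,\text{last},|A|\le Md^2]\ge cd^{-3/4}/\ln d$. Summing over $d\le\min(\sqrt{s/M},L/4)$ completes the proof of (4).

These results exclude both laws in (1), however they are normalized. By (3), $D(\lambda s)/D(s)$ tends to $\lambda^{1/2}$ rather than $\lambda^{3/8}$. By (4), $D_{\rm last}$ grows as a power of $s$ rather than logarithmically. Fixing the source at the center does not restore (1), since (5) and (20) then bound the number of dissipating waves of area at most $s$ by $Ce^{-cL/\sqrt s}$. Averaging (2) over $w$ also shows that the total number of dissipating waves per added particle is asymptotic to $\pi/(3\ln L)$, whereas (1) would make it of order one.

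The logarithm suggests why the simulations of [7] agreed with (1). On a double logarithmic plot, the functions $s^{1/2}/\ln s$ and $s^{1/8}/\ln s$ have local slopes

$$
\frac12-\frac1{\ln s}\qquad\text{and}\qquad\frac18-\frac1{\ln s}.
$$

At $\ln s=8$, that is $s\approx3\times10^3$, these equal $3/8$ and $0$, the two slopes in (1). This area lies near the logarithmic middle of the range accessible for $L=2048$. The comparison is only indicative, because our estimates do not fix the constant under the logarithm.

We have not evaluated $\mathbb E[\mathcal A^{-1/2}]$ in closed form, and (4) is established only up to constants. Passing from dissipating waves to dissipating avalanches also remains open. Equation (2) bounds the fraction of such avalanches from above, but the power law seen for it numerically [6] depends on how many dissipating waves a single avalanche contains.

---

[1] P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. **59** (1987) 381.

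[2] D. Dhar, Phys. Rev. Lett. **64** (1990) 1613; S.N. Majumdar and D. Dhar, Physica A **185** (1992) 129.

[3] E.V. Ivashkevich, D.V. Ktitarev and V.B. Priezzhev, Physica A **209** (1994) 347.

[4] D. Dhar and S.S. Manna, Phys. Rev. E **49** (1994) 2684.

[5] E.V. Ivashkevich, D.V. Ktitarev and V.B. Priezzhev, J. Phys. A **27** (1994) L585.

[6] M. De Menech, A.L. Stella and C. Tebaldi, Phys. Rev. E **58** (1998) R2677.

[7] C.-K. Hu, E.V. Ivashkevich, C.-Y. Lin and V.B. Priezzhev, arXiv:cond-mat/9908089; Phys. Rev. Lett. **85** (2000) 4048.

[8] A.A. Járai and F. Redig, Probab. Theory Relat. Fields **141** (2008) 181; S. Bhupatiraju, J. Hanson and A.A. Járai, Electron. J. Probab. **22** (2017) no. 85.

[9] A. Bou-Rabee, *Sandpile avalanches in two dimensions are finite*, arXiv:2610.13940.

[10] R. Lyons, R. Pemantle and Y. Peres, Ann. Probab. **23** (1995) 1125.

[11] S. Fomin, Trans. Amer. Math. Soc. **353** (2001) 3563.

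[12] R.W. Kenyon and D.B. Wilson, arXiv:0811.1766; A. Karrila, K. Kytölä and E. Peltola, arXiv:1702.03261.

[13] D.B. Wilson, Proc. 28th ACM Symposium on Theory of Computing (1996) 296.

[14] G.F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Chs. 6 and 8.

[15] R. Masson, Electron. J. Probab. **14** (2009) 1012; M.T. Barlow and R. Masson, Ann. Probab. **38** (2010) 2379.

[16] G.F. Lawler, Electron. J. Probab. **19** (2014) no. 51; M.T. Barlow, *Loop erased walks and uniform spanning trees*, MSJ Memoirs **34** (2016) 1.

[17] O. Schramm, Israel J. Math. **118** (2000) 221.

[18] G.F. Lawler, O. Schramm and W. Werner, Ann. Probab. **32** (2004) 939.

[19] C. Beneš, G.F. Lawler and F. Viklund, Probab. Theory Relat. Fields **166** (2016) 271; arXiv:1402.7345, Theorem 1.2.
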